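# Algebraic equations for gap probabilities and the existence of Lax pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove converses to the theorems that express gap probabilities through equations of Painlevé type. Suppose that the gap probabilities of a generic, non-isospectral discrete integrable kernel obey a rational recurrence of any order. We show that the nodes then lie on elliptic lattices or their degenerations, and that the discrete Riemann–Hilbert problem has a rational Lax pair. For an analytic kernel $(\varphi(x)\psi(y)-\psi(x)\varphi(y))/(x-y)$ of infinite rank, we show that $\det(1-\gamma K)$ on an interval satisfies an algebraic differential equation in an endpoint, for every $\gamma$, if and only if $\varphi,\psi$ satisfy the differentiation formulas of Tracy and Widom. With two intervals, the corresponding statement holds at $\gamma=1$ and for integrable kernels with any number of terms.

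**Contents**

Introduction
1. Integrable operators and elimination
2. Bounded sequences and Lax pairs
3. From a recurrence to a linear difference equation
4. Existence of a Lax pair
5. Elliptic lattices
6. Recurrences for semiclassical kernels
7. Continuous kernels on one interval
8. Continuous kernels on two intervals

References

## Introduction

The probability that a determinantal point process has no particles in a given set is a Fredholm determinant of its correlation kernel. For the kernels of random matrix theory and of its discrete relatives, these determinants satisfy nonlinear equations of Painlevé type. Jimbo, Miwa, Môri and Sato [JMMS] discovered this for the sine kernel. Tracy and Widom [TW] found a general sufficient condition, which was developed further in [Pal], [HI], [BD].

Borodin [Bor2] found the discrete mechanism. He applied it to the discrete Bessel and ${}_2F_1$ kernels and predicted that it would work for many others. This was confirmed in [BB], [AB], [Kn], [DK], where further equations of Sakai's list [Sak] appeared. The elliptic case of the underlying isomonodromy theory is treated in [R].

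All these works start from a linear differential or difference system with rational coefficients for the functions in the kernel. Could a kernel with no such system still have gap probabilities governed by an algebraic equation? We show that, apart from degenerate cases, it cannot.

We begin with discrete kernels. Let $x_0,x_1,\dots$ be arbitrary distinct complex numbers, the *nodes*, and let
$$K(i,j)=\frac{\varphi_i\psi_j-\psi_i\varphi_j}{x_i-x_j},\qquad i\ne j,$$
with arbitrary diagonal entries. Put $D(X)=\det(1-K)|_X$ for finite $X$, and $[a]=\{0,\dots,a-1\}$.

The sequence $D([a])$ alone says nothing about $\varphi,\psi$. By choosing the diagonal entries one after another, we can make it any sequence of nonzero numbers. We therefore give the gap a second small component:
$$D_1(a,y)=D([a]\cup\{y\}),\qquad D_2(a,y)=D([a]\cup\{y,y+1\}),\qquad 0\le a\le y.$$

We say that the gap probabilities *obey a rational recurrence* if there are an algebraic variety $\mathcal X$, rational self-maps $S,T$, and *states* $s(a,y)\in\mathcal X$ such that
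$$s(a,y+1)=T\,s(a,y),\qquad s(a+1,y)=S\,s(a,y)\quad(a<y\text{ in the second formula}),$$
and $x_a,x_y,D_1(a,y),D_2(a,y)$ are the values at $s(a,y)$ of four rational functions. All maps must be regular where they are applied. The variety may be reducible and of any dimension, and $a,y$ may be among its coordinates. We use the same term for sequences with one index.

An *elliptic lattice* is a triple $(\Gamma,\sigma,x)$ as follows. The curve $\Gamma$ is the smooth completion of a group $G$, which is $\mathbb C$, $\mathbb C^*$ or an elliptic curve, written additively. The map $\sigma$ is a translation of infinite order. The map $x:\Gamma\to\mathbb P^1$ is an isomorphism or the quotient by a reflection $z\mapsto c-z$. Up to fractional-linear maps, the sequences $x(\sigma^nz)$ are
$$n,\qquad q^n,\qquad (n+c)^2,\qquad cq^n+c^{-1}q^{-n},\qquad \wp(c+n\delta);$$
see [M].

Write $\langle u,v\rangle=u_1v_2-u_2v_1$. To each node attach
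$$U_i(\zeta)=u_i+(\zeta-x_i)u_i',\qquad u_i=(\psi_i,\varphi_i)^t,\qquad \langle u_i',u_i\rangle=1-K(i,i).$$
The choice of $u_i'$ will not matter. We call $K$ *semiclassical* if there are integers $p,l$ such that each residue class modulo $p$ has an elliptic lattice and a matrix $C\in GL_2(\mathbb C(\Gamma))$ with these properties.

- **(S1)** For large $i$ in the class, $x_i=x(z_i)$ with $z_{i+p}=\sigma z_i$.
- **(S2)** For all but finitely many $z\in\Gamma$, if one of $x(z),x(\sigma z)$ is a node, then both are, say $x_i$ and $x_j$. Moreover $|i-j|\le l$, and
$$\big\langle C(w)U_i(x(w)),\,U_j(x(\sigma w))\big\rangle\ \text{ vanishes to second order at }w=z.\tag{0.1}$$

For $x_i=i$, this says that a rational matrix carries $U_i(\zeta)$ to a multiple of $U_{i+p}(\zeta+p)$ modulo $(\zeta-i)^2$, for all large $i$. The kernels of [Bor2] have this property with $p=1$.

We call $K$ *generic* if all $D(X)$ are nonzero and $D([a+2])D([a])\ne D([a+1])D_1(a,a+1)$ for all $a$. The second condition says that the sites $a,a+1$ remain correlated when $[a]$ is conditioned to be empty. *Isospectral* kernels are defined in §2. For them $\varphi_i/\psi_i$ satisfies a fixed quadratic equation with coefficients rational in $x_i$ at no fewer than $a/2-O(1)$ of the first $a$ nodes.

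**Theorem 1.** *Let $K$ be generic and not isospectral. Its gap probabilities obey a rational recurrence if and only if $K$ is semiclassical and the sequence $K(i,i)$ obeys a rational recurrence.*

Thus both the Lax pair of [Bor2] and the division into additive, multiplicative and elliptic types are forced by the existence of a recurrence. Some exclusion is needed: a rank one kernel $c_ic_j$ has the required form for every choice of nodes.

We turn to continuous kernels. Let $U\subset\mathbb C$ be a disc. A function is *differentially algebraic* if it satisfies a nontrivial polynomial differential equation.

**Theorem 2.** *Let $\varphi,\psi$ be holomorphic in $U$ and linearly independent over $\mathbb C(x)$, and let $K(x,y)=(\varphi(x)\psi(y)-\psi(x)\varphi(y))/(x-y)$. The function*
$$a\mapsto\det(1-\gamma K)|_{[a,b]}$$
*is differentially algebraic for all $b\in U$, $\gamma\in\mathbb C$ if and only if*
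$$\frac{d}{dx}\binom{\varphi}{\psi}=B(x)\binom{\varphi}{\psi},\qquad B\text{ rational},\quad \operatorname{tr}B=0.\tag{0.2}$$
*If (0.2) fails, the function is differentially transcendental for almost all $(b,\gamma)$.*

Condition (0.2) is exactly the hypothesis of [TW], and the determinant is the generating function for the number of particles in $[a,b]$. If $\varphi/\psi$ is rational, then $K$ has finite rank.

For example, thin the sine or Airy process with a nonconstant analytic probability $\omega(x)$. This multiplies $\varphi,\psi$ by $\sqrt\omega$. Since $\varphi/\psi$ is not algebraic, $(\varphi,\psi)^t$ is not an eigenvector of any nonzero traceless rational matrix. So (0.2) fails, and no algebraic equation replaces Painlevé V or II.

**Theorem 3.** *Let $f,g:U\to\mathbb C^N$ be holomorphic, $f^tg=0$, and $K(x,y)=f(x)^tg(y)/(x-y)$. Assume that the components of $f$, and also those of $g$, are linearly independent over $\mathbb C(x)$. Let $R_J$ be the resolvent kernel on $J$. The following are equivalent.*

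*(i) $\det(1-K)|_{[a,b]\cup[c,d]}$ is differentially algebraic in each endpoint, for all values of the others.*

*(ii) For some $a$ and uncountably many $b$, the function $x\mapsto R_{[a,b]}(x,x)$ is differentially algebraic.*

*(iii) The matrix $n=fg^t$ satisfies $n'=[B,n]$ for a rational matrix $B$.*

We do not know whether one interval suffices at the single value $\gamma=1$.

Earlier converse theorems in this area, from Bochner's to that of Vinet and Zhedanov [VZ], assume a *linear* equation for orthogonal polynomials. Here the equation is nonlinear and unspecified. Sections 4 and 8 follow a principle of parameterized Galois theory: when the Galois group is simple, relations in a parameter come from isomonodromy. See [C], [CS] for differential parameters and [DHW], [OW] for discrete ones. In our discrete setting no shift of the parameter is given in advance, and the curve on which it acts has to be constructed. Theorem 2 needs a different argument, because a one-interval determinant contains no spectral parameter. There we alternate two symmetries of the formal expansion in $\gamma$.

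## 1. Integrable operators and elimination

In §§1–6 the kernel is discrete and generic. For a column vector $u$, let $u^\vee$ be the row vector $\langle u,\cdot\rangle$.

Put $M=1-K$ and $\mu_i=M(i,i)$, so that $M(i,j)=\langle u_i,u_j\rangle/(x_i-x_j)$ for $i\neq j$. Let $M_a(i,j)$, $i,j\ge a$, be the Schur complement of the block $[a]$. Set
$$\rho_a(y)=M_a(y,y)=D_1(a,y)/D([a]),\qquad d_a=\rho_a(a).$$
Genericity gives $\mu_a\neq0$, $d_a\ne0$ and $M_a(a,a+1)\ne0$. Starting from $m_0=I$, define
$$F_a(y)=m_a(x_y)u_y,\quad v_a=F_a(a),\quad A_a=\frac{v_av_a^\vee}{d_a},\quad m_{a+1}(\zeta)=\Big(I+\frac{A_a}{\zeta-x_a}\Big)m_a(\zeta).\tag{1.1}$$
Then $\det m_a=1$ and $m_a(\infty)=I$. The next lemma identifies $m_a$ with the solution of the discrete Riemann–Hilbert problem of [Bor1], [Bor2].

**Lemma 1.1.** *(i) For $i\ne j$ and $i,j,y\ge a$,*
$$M_a(i,j)=\frac{\langle F_a(i),F_a(j)\rangle}{x_i-x_j},\qquad \rho_a(y)=\big\langle(m_aU_y)',m_aU_y\big\rangle\big|_{\zeta=x_y}.$$
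*(ii) For $i<a$, the matrix $m_a(\zeta)\big(I-u_iu_i^\vee/(\mu_i(\zeta-x_i))\big)$ is holomorphic and invertible at $x_i$.*

*Proof.* We use induction on $a$. The first formula follows from
$$M_{a+1}(i,j)=M_a(i,j)-\frac{M_a(i,a)M_a(a,j)}{d_a},\qquad F_{a+1}(i)=F_a(i)-\frac{M_a(i,a)}{d_a}v_a.$$
It implies that all $u_i\ne0$, so the $U_i$ exist. When $a$ increases by one, both sides of the second formula decrease by
$$\rho_a(y)-\rho_{a+1}(y)=\frac{\langle v_a,F_a(y)\rangle^2}{d_a(x_y-x_a)^2}.\tag{1.2}$$

For (ii) we may take $a=i+1$. Put $t=\zeta-x_i$ and $W=m_i^{-1}(\zeta)v_i$. Then $m_{i+1}=m_i(I+WW^\vee/(d_it))$ and $W(x_i)=u_i$. By (i), $\langle W,u_i\rangle=(\mu_i-d_i)t+O(t^2)$. Hence $(I+WW^\vee/(d_it))(I-u_iu_i^\vee/(\mu_it))$ has at most a simple pole, with residue
$$u_iu_i^\vee\Big(\frac1{d_i}-\frac1{\mu_i}-\frac{\mu_i-d_i}{d_i\mu_i}\Big)=0.$$
Its determinant is 1. ∎

## 2. Bounded sequences and Lax pairs

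The *height* of a nonzero tuple $(f_k)$ of rational functions on a smooth projective curve is $-\sum_z\min_k\operatorname{ord}_zf_k$. It is unchanged by scalar factors, subadditive on products of matrices, and additive on products of binary forms. A sequence indexed by $a$ is *bounded* if its heights are bounded. The height of $m_a$ is $a$.

We call $K$ *isospectral* if $m_aNm_a^{-1}$ is bounded for some nonzero traceless rational matrix $N(\zeta)$.

At all but finitely many nodes $x_i$ with $i<a$, the order of $m_aNm_a^{-1}$ lies between $-2$ and $2$. It equals $-2$ unless $\langle u_i,N(x_i)u_i\rangle=0$. This gives the property of isospectral kernels stated in the Introduction.

**Lemma 2.1.** *Let $x:\Gamma\to\mathbb P^1$ be a nonconstant map from a curve. If $m_a(x)e$ is bounded for some nonzero $e\in\mathbb C(\Gamma)^2$, then $K$ is isospectral.*

*Proof.* Pass to a Galois cover of $\mathbb P^1$ and normalize a coordinate of $e$ to be 1. All conjugates of $e$ have the same property. A projective transformation is a rational function of the images of three distinct lines, and $m_a$ is unbounded. So there are at most two conjugates $e_1,e_2$, possibly equal. Take $N=e_1e_2^\vee+e_2e_1^\vee$. ∎

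Let $x,x':\Gamma\to\mathbb P^1$ be two maps, each either nonconstant or equal to a constant that is not a node. For $C\in GL_2(\mathbb C(\Gamma))$ put
$$B_a=m_a(x')\,C\,m_a(x)^{-1},\qquad X_a=\{x_0,\dots,x_{a-1}\}.\tag{2.1}$$
When $B_a$ is bounded, (1.1) and (2.1) form a Lax pair.

**Lemma 2.2.** *There is a finite set, independent of $a$, outside which the following holds.*

- *If neither $x(z)$ nor $x'(z)$ lies in $X_a$, then $B_a$ is regular at $z$.*
- *If exactly one does, then $B_a$ has a pole at $z$.*
- *If $x(z)=x_i$ and $x'(z)=x_j$ both do, then $B_a$ is regular at $z$ exactly when (0.1) holds, with $x'$ in place of $x\circ\sigma$.*

*The sequence $B_a$ is bounded if and only if its number of poles is bounded.*

*Proof.* Remove the ramification points of the nonconstant maps and the poles of $C^{\pm1}$. Let $\mathcal O$ be the local ring at $z$ and $t$ a local parameter. By Lemma 1.1(ii), the lattice $m_a(x)^{-1}\mathcal O^2$ equals $\mathcal O\,t^{-1}U_i(x)+t\mathcal O^2$ if $x(z)=x_i\in X_a$, and $\mathcal O^2$ otherwise. The matrix $B_a$ is regular exactly when $C$ carries this lattice to the corresponding one for $x'$. This gives the three cases. The last assertion holds because pole orders are uniformly bounded and $\det B_a=\det C$. ∎

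## 3. From a recurrence to a linear difference equation

In §§3–5 we assume that the gap probabilities obey a rational recurrence and that $K$ is not isospectral. Since $1-K(y,y)=D_1(0,y)$, we only have to prove that $K$ is semiclassical.

Replace $s(a,y)$ by $s(a-2,y-2)$. Then the nodes and the values $D_1,D_2$ at $(a+i,y+j)$, for fixed $i,j\ge-2$, are rational functions of $s(a,y)$, regular at the states concerned.

**A gauge determined by the gap probabilities.** Put
$$b_a=\langle v_{a-1},v_a\rangle=(x_{a-1}-x_a)M_{a-1}(a-1,a)\ne0.$$
Define $g_a\in SL_2(\mathbb C)$ by $g_aF=(\langle v_{a-1},F\rangle/b_a,\ \langle v_a,F\rangle)^t$. Expanding $v_{a+1}$ in the basis $v_{a-1},v_a$ gives
$$L_a(\zeta):=b_{a+1}\,g_{a+1}\Big(I+\frac{A_a}{\zeta-x_a}\Big)g_a^{-1}=\begin{bmatrix}0&1\\-\beta_{a+1}&\alpha_a-\dfrac{\beta_{a+1}}{d_a(\zeta-x_a)}\end{bmatrix},\tag{3.1}$$
where $\beta_a=b_a^2$ and $\alpha_a=b_ab_{a+1}\langle v_{a-1},v_{a+1}\rangle/\beta_a$.

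The numbers $\alpha_a,\beta_a,d_a$ are regular rational functions of $s(a,a)$. Indeed, the three brackets of $v_{a-1},v_a,v_{a+1}$ are polynomials in the nodes, in $1/d_{a-1},1/d_a$, and in the leading $3\times3$ block of $M_{a-1}$. Their squares and their product are invariant under $u_i\mapsto\pm u_i$. So the dependence on the block is through polynomials in its principal minors. Each of these minors is a ratio of values of $D_1,D_2$.

Put $\Phi_a(y)=g_aF_a(y)\ne0$ and $Q_a(y)=\Phi_a(y)\Phi_a(y)^t$. Then
$$Q_{a+1}(y)=L_a(x_y)\,Q_a(y)\,L_a(x_y)^t/\det L_a.\tag{3.2}$$
By (1.2), the diagonal entries of $Q_a(y)$ are rational in the nodes and gap probabilities. So is the off-diagonal entry, by the $(2,2)$ entry of (3.2), wherever the $(2,2)$ entry of $L_a(x_y)$ is nonzero.

**Difference fields.** The states $s(a,a)$ form an orbit of $S\circ T$. The Zariski closures of its tails stabilize, and $S\circ T$ acts dominantly on the limit, permuting its components. Hence there is $P$ such that, in each residue class $r$ modulo $P$, all sufficiently remote tails have the same irreducible closure $Z_r$. The shift by $P$ acts dominantly on $Z_r$. It follows that every subprogression of the class is also dense in $Z_r$.

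Fix $r$, and put $k=\mathbb C(Z_0)$, $k'=\mathbb C(Z_r)$. Consider the triples $(s(a,y),s(a,a),s(y,y))$ with
$$a\equiv0,\quad y\equiv r\pmod P,\qquad a\ge n,\quad y-a\ge n.$$
Their closure is independent of $n$ for large $n$. The shift $a\mapsto a+P$ acts dominantly on it. It dominates $Z_0\times Z_r$, as one sees by varying first $y$ and then $a$.

Choose a component $Y$ dominating $Z_0\times Z_r$, and a multiple $P_1$ of $P$ such that the shift $\tau:a\mapsto a+P_1$ preserves $Y$. Then $\mathcal E=\mathbb C(Y)$ is a field with an endomorphism $\tau$. It contains $k$ and $k'$ as algebraically independent subfields, and $\tau$ is the identity on $k'$. Put
$$\xi_j=x_{y+jP}\in k',\qquad \mathbf L(\zeta)=L_{a+P_1-1}(\zeta)\cdots L_a(\zeta)\in GL_2(k(\zeta)).$$
The nodes are distinct, so each $\xi_j$ is transcendental over $k$. In particular, the $(2,2)$ entry of $L_a(\xi_j)$ is nonzero. Therefore $Q_a(y+jP)$ defines a symmetric matrix $\mathbf Q_j$ of rank one over $\mathcal E$, and
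$$\tau\mathbf Q_j=\mathbf L(\xi_j)\,\mathbf Q_j\,\mathbf L(\xi_j)^t/\det\mathbf L,\qquad j=1,2,\dots\tag{3.3}$$
So infinitely many linear equations have nonzero solutions in one finitely generated field.

**Lemma 3.1.** *The field of $\tau$-constants of $k$ is $\mathbb C$.*

*Proof.* Let $f$ be invariant and nonconstant. The closure of its graph in $Z_0\times\mathbb P^1$ is preserved by $\tau\times\mathrm{id}$ wherever $\tau$ is regular. So the orbit lies in the projection of one fiber over $\mathbb P^1$. This contradicts its density. ∎

The next lemma returns from the generic point of $Z_0$ to the kernel itself.

**Lemma 3.2.** *Let $\Gamma$ be a complex curve and $\mathbf R$ a square matrix over $k(\Gamma)$. Suppose that it specializes to an invertible matrix $\mathbf R_a$ over $\mathbb C(\Gamma)$ at each state $s(a,a)$, $a=a_0,a_0+P_1,\dots$. If $\tau w$ is proportional to $\mathbf Rw$ for a nonzero vector $w$ over $k(\Gamma)$, then $\mathbf R_a\cdots\mathbf R_{a_0}w_0$ is bounded for some nonzero $w_0$ over $\mathbb C(\Gamma)$.*

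*Proof.* After scaling, $w\in k\otimes V$ for a finite-dimensional complex space $V$ of vector functions on $\Gamma$. Fix $n$. Work over the open subset of $Z_0$ where the first $n$ iterates and their matrices are regular and the matrices invertible. The conditions
$$w_{i+1}\wedge\mathbf R(\tau^is)w_i=0,\qquad 0\le i<n,$$
define a closed set of points $(s,[w_0],\dots,[w_n])$, with $[w_i]\in\mathbb P(V)$. Its projection to $s$ is closed and contains the generic point. Hence it contains $s(a_0,a_0)$.

At this state, the possible $[w_0]$ form a nonempty closed subset of $\mathbb P(V)$, decreasing with $n$. Take a point in the intersection. Heights are bounded on $V$. ∎

## 4. Existence of a Lax pair

**Proposition 4.1.** *For the class $r$ there are a curve $\Gamma$, an automorphism $\sigma$, a function $x$, a matrix $C\in GL_2(\mathbb C(\Gamma))$ and a multiple $p$ of $P$ such that:*

*(i) the functions $x\circ\sigma^n$, $n\ge0$, generate $\mathbb C(\Gamma)$;*

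*(ii) $x_y=x(z_y)$ and $z_{y+p}=\sigma z_y$ for large $y\equiv r\pmod P$;*

*(iii) the sequence (2.1) with $x'=x\circ\sigma$ is bounded.*

*Proof.* Let $k^*$ be the inversive closure of $k$ and $\Omega$ an algebraic closure of $k'$. Put $\mathbf k=\operatorname{Frac}(k^*\otimes\Omega)$. By Lemma 3.1 its field of constants is $\Omega$.

Over an inversive difference field of characteristic zero with algebraically closed constants, the tensor category generated by a difference module is equivalent to the category of representations of its Galois group [PS, Ch. 1]. Each equation (3.3) is written in the adjoint representation of $PGL_2$, so its module carries the Lie bracket of $\mathfrak{sl}_2$. Fix $m>\dim Y$. The Galois group of the first $m$ equations is then an algebraic subgroup $H\subset PGL_2(\Omega)^m$.

**Step 1. Each projection of $H$ is onto.** A proper algebraic subgroup of $PGL_2$ has a finite orbit on $\mathbb P^1$. So it preserves the line spanned by a binary form of positive even degree. If the $j$th projection is proper, we obtain a nonzero binary form $f$ over $\mathbf k$ with $\tau f\propto f\circ\mathbf L(\xi_j)^{-1}$.

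Some $\tau^nf$ is defined over $\operatorname{Frac}(k\otimes\Omega)$. The relation then shows that, after scaling, $f$ has coefficients in $k\otimes\Omega$. Specialize the finitely many elements of $\Omega$ involved to algebraic functions of $\xi_j$, keeping $f\ne0$.

Apply Lemma 3.2. The constant matrices $g_a$ do not affect heights, and intermediate values of $a$ add only boundedly many factors. We get a form $f_0$ over a curve such that $f_0\circ m_a^{-1}$ is bounded. Any linear factor of $f_0$, over a finite cover, contradicts Lemma 2.1.

**Step 2. $H$ is not the whole product.** Suppose it is. For each $n$, the external tensor product of the representations $\operatorname{Sym}^{2n}\otimes\det^{-n}$ is irreducible. Its difference module is therefore simple over $\mathbf k$. It is then also simple over the subfield $k^*k'$ of the inversive closure of $\mathcal E$.

Write formally $\mathbf Q_j=\Phi_j\Phi_j^t$. The tensor $\bigotimes_j\Phi_j^{2n}$ is a nonzero solution of the corresponding equation. Its $(2n+1)^m$ coordinates are monomials of degree $mn$ in the entries of the $\mathbf Q_j$. Linear relations among them form a proper submodule of the dual module, so there are none. But monomials of degree $mn$ in fixed elements of $\mathcal E$ span a complex space of dimension $O(n^{\dim Y})$. This is a contradiction.

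**Step 3. Two equations are equivalent.** The group $PGL_2$ is simple and its algebraic automorphisms are inner. By Steps 1 and 2 and the Goursat–Kolchin lemma [Ko], the projection of $H$ to some pair of factors $i<j$ is the graph of an inner automorphism.

The two modules are thus isomorphic as Lie algebras. Hence there is $\mathbf B\in GL_2(\mathbf k)$ with
$$\tau\mathbf B\ \propto\ \mathbf L(\xi_j)\,\mathbf B\,\mathbf L(\xi_i)^{-1}.\tag{4.1}$$
It is unique up to a scalar, because $PGL_2$ has trivial center. Normalize one entry to be 1. Then $\mathbf B$ is invariant under $\operatorname{Aut}(\Omega/\mathbb C(\xi_i,\xi_j))$, so it is defined over $k^*(\xi_i,\xi_j)$. As in Step 1, (4.1) shows that it is defined over $k(\xi_i,\xi_j)$.

**Step 4. The curve.** Put $p=(j-i)P$, and let $\sigma$ be the shift $y\mapsto y+p$ of $k'$. There are two cases.

If $\xi_i,\xi_j$ are algebraically independent, take $\Gamma=\mathbb P^1$ with coordinate $x'=\xi_j$, and specialize $x=\xi_i$ to a general constant.

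Otherwise, $\mathbb C(\xi_i,\sigma\xi_i,\sigma^2\xi_i,\dots)\subset k'$ is finitely generated of transcendence degree one. It defines a curve $\Gamma$ with an endomorphism $\sigma$. Put $x=\xi_i$ and $x'=\xi_j=x\circ\sigma$.

In both cases, Lemma 3.2 applied to (4.1) gives $C\ne0$ such that $m_a(x')Cm_a(x)^{-1}$ is bounded. If $C$ had rank one, its image would contradict Lemma 2.1. So $C$ is invertible, and by Lemma 2.2,
$$\big|\,x^{-1}(X_a)\ \triangle\ x'^{-1}(X_a)\,\big|=O(1).\tag{4.2}$$
Since $|x^{-1}(X_a)|=a\deg x+O(1)$, we get $\deg x=\deg x'$. This excludes the first case. In the second case it shows that $\sigma$ has degree one.

Finally, choose $n$ so that $x,\dots,x\circ\sigma^n$ generate $\mathbb C(\Gamma)$. The numbers $x_y,x_{y+p},\dots,x_{y+(n+1)p}$ satisfy all polynomial relations among $x,\dots,x\circ\sigma^{n+1}$. For large $y$, the first $n+1$ of them determine a unique $z_y\in\Gamma$. The last $n+1$ then give $z_{y+p}=\sigma z_y$. ∎

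## 5. Elliptic lattices

The automorphism $\sigma$ has infinite order, since the nodes are distinct. So $\Gamma$ has genus at most one, and $\sigma$ is translation by a nontorsion element $\delta$ of a group $G$ as in the Introduction.

Put $\nu=\deg x$. For an interval $I$ of indices, let $W_I=x^{-1}\{x_i:i\in I\}$. By (4.2), there is $c$ such that for every $I$,
$$\#\{z\in W_I:\sigma z\notin W_I\}\le c.\tag{5.1}$$

**Proposition 5.1.** *The triple $(\Gamma,\sigma,x)$ is an elliptic lattice.*

*Proof.* Let $\Delta$ be an irreducible component of the curve $x(z)=x(z')$ in $G\times G$. It has a point over every sufficiently remote node.

For a remote interval $I$, (5.1) shows that $W_I$ is a union of at most $c$ strings $z,\sigma z,\sigma^2z,\dots$, each of length at most $\nu|I|$. Take $|I|=c^2+1$. Then two points of $\Delta$ lie in the same product of two strings. They differ by $(i\delta,j\delta)\ne0$, with $|i|,|j|\le\nu|I|$.

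The same pair $(i,j)$ occurs for infinitely many disjoint intervals. So $\Delta$ meets its translate in infinitely many points and is invariant under that translation. The map $jz-iz'$ is constant on an infinite orbit, hence on $\Delta$. As $\Delta$ dominates both factors, its slope $dz'/dz=j/i$ is a nonzero rational number.

The slopes of the components form a finite set. It is closed under multiplication, because local branches of $x(z)=x(z')$ can be composed. So every slope is $\pm1$, and every component is a graph $z'=\pm z+\text{const}$.

Thus $x$ is the quotient by a finite group of such maps. A translation in this group fixes every $x\circ\sigma^n$, so it is trivial by Proposition 4.1(i). ∎

**Proposition 5.2.** *Condition (S2) holds.*

*Proof.* Let $a\to\infty$ in Lemma 2.2. This gives everything except the bound on $|i-j|$.

The map $(x,x\circ\sigma)$ is birational onto its image. Otherwise $\nu=2$ and $x\circ\sigma$ is invariant under the reflection, which gives $x\circ\sigma^2=x$. Let $\Pi(\zeta,\zeta')=0$ be the equation of the image. For large $i$, the $\nu$ points over $x_i$ correspond to the $\nu$ distinct roots of $\Pi(x_i,\cdot)$.

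Fix any residue class of $i$ modulo $P$. For each $j\in\mathbb Z$, the sequence $\Pi(x_i,x_{i+j})$ defines an element of the inversive closure of the function field of this class. If that element is zero, the sequence vanishes for all large $i$ in the class. It suffices to show that this happens for $\nu$ values of $j$.

Suppose it happens for fewer, and take $l>cP$. Form the product of all nonzero elements $\Pi(x_{i+nP},x_{i+nP+j})$ with $0\le nP<l$ and $|j|\le l$. By density, this product is nonzero for arbitrarily large $i$.

For such an $i$, let $I=[i,i+l)$. Over each of the more than $c$ nodes of the class in $I$ lies a point $z$ with $\sigma z\notin W_I$. This contradicts (5.1). ∎

We may replace $\sigma$ by $\sigma^n$ and $C$ by $C(\sigma^{n-1}z)\cdots C(z)$. This gives one period $p$ for all classes. Hence $K$ is semiclassical, and the necessity in Theorem 1 is proved.

## 6. Recurrences for semiclassical kernels

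We now prove sufficiency, following the scheme of [Bor2], [BB]. Let $K$ be semiclassical, and let $\mu_i$ obey a rational recurrence. Put $N_a(y)=F_a(y)F_a(y)^\vee$. By Lemma 1.1,
$$\frac{D_1(a,y)}{D([a])}=\rho_a(y),\qquad \frac{D_2(a,y)}{D([a])}=\rho_a(y)\rho_a(y+1)+\frac{\operatorname{tr}\big(N_a(y)N_a(y+1)\big)}{(x_y-x_{y+1})^2}.$$

**The step $a\mapsto a+1$.** We have $A_a=N_a(a)/\rho_a(a)$ and $D([a+1])=\rho_a(a)D([a])$. For $y>a$, the matrix $N_a(y)$ is conjugated by $I+A_a/(x_y-x_a)$. The number $\rho_a(y)$ increases by $\operatorname{tr}(A_aN_a(y))/(x_y-x_a)^2$.

**The matrices $B_a$.** Fix a class and its lattice. By (S2) and Lemma 2.2, the matrix
$$B_a\prod_{a-l\le i<a}(x-x_i)(x\circ\sigma-x_i)$$
has poles of bounded order in a fixed finite set. Its entries therefore lie in a fixed finite-dimensional space.

Choose finitely many general points whose values determine the functions of this space. The values of $B_a$ at these points are updated by
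$$B_{a+1}=\Big(I+\frac{A_a}{x\circ\sigma-x_a}\Big)B_a\Big(I-\frac{A_a}{x-x_a}\Big).$$
For large $y\ge a$ in the class, interpolation expresses $B_a$ and $B_a'=dB_a/dx$ at $z_y$ through these values. No denominator vanishes, because $x_y,x_{y+p}\notin X_a$.

**The step $y\mapsto y+p$.** By (0.1), $U_{y+p}(x\circ\sigma)$ equals a scalar function times $CU_y(x)$ to first order at $z_y$. Multiply by $m_a(x\circ\sigma)$ and use Lemma 1.1(i). With all functions evaluated at $z_y$,
$$N_a(y+p)=c_y\,B_aN_a(y)B_a^{-1},$$
$$\frac{d(x\circ\sigma)}{dx}\,\rho_a(y+p)=c_y\Big(\rho_a(y)-\operatorname{tr}\big(B_a^{-1}B_a'N_a(y)\big)\Big).$$
The number $c_y$ does not depend on $a$. The second formula at $a=0$ determines it, since its left side is then a known nonzero multiple of $\mu_{y+p}$.

**The state.** Let $s(a,y)$ consist of:

- $D([a])$ and the chosen values of $B_a$ for each class;
- the points $z_i$ and the states of the recurrence for $\mu_i$, for $i$ within $l+2p$ of $a$ or $y$;
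- the pairs $(N_a(i),\rho_a(i))$ and $(N_0(i),\rho_0(i))$, for $a\le i\le a+p$ and $y\le i\le y+p$.

Take one component of $\mathcal X$ for each pair of residues of $a,y$. The formulas above define $S$ and $T$, and they are regular at all states with large $a$. Each of the finitely many small $a$ gets components of its own, on which the data near $a$ are constants. The finitely many pairs with small $y$ become isolated points. This completes the proof of Theorem 1. ∎

## 7. Continuous kernels on one interval

Sufficiency in Theorem 2 is the theorem of [TW]. Under (0.2), the logarithmic derivative of the determinant is rational in finitely many functions that satisfy a closed rational differential system. We prove necessity.

Put $u=(\varphi,\psi)^t$, $F=(1-\gamma K)^{-1}u$ on $[a,b]$, and
$$v=F(a),\qquad w=F(b),\qquad h=\langle w,v\rangle,\qquad \varepsilon=b-a.$$
Let $D$ be the determinant. The universal equations of [TW, §II], which hold for arbitrary $\varphi,\psi$, give
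$$\partial_bv=\frac{\gamma h}{\varepsilon}\,w,\qquad \partial_aw=-\frac{\gamma h}{\varepsilon}\,v,\tag{7.1}$$
and $\partial_a\partial_b\log D=\gamma^2h^2/\varepsilon^2$.

Suppose $D$ is differentially algebraic in $a$ for a set of $(b,\gamma)$ that is not null. A differentially algebraic function satisfies an equation with coefficients in $\mathbb Q$, and there are countably many such equations. Each holds on an analytic set of $(b,\gamma)$. So one of them holds identically.

The $a$-derivatives of $D$ thus generate a field of finite transcendence degree over $\mathbb Q$. Adjoining their first $b$-derivatives at most doubles this degree. Hence
$$\mathcal P(h,\partial_ah,\dots,\partial_a^rh)=0\tag{7.2}$$
for a nonzero polynomial $\mathcal P$ with rational coefficients. If (0.2) fails, we will construct a solution of (7.2) of transcendence degree greater than $r$.

**Formal solutions.** Let $\mathcal U\supset\mathbb C(x)$ be a differential field with derivation $\partial$. On $\mathcal R_{\mathcal U}=\mathcal U((\varepsilon))[\ell]$, where $\ell$ stands for $\log\varepsilon$, define
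$$\partial_b=\partial_\varepsilon+\varepsilon^{-1}\partial_\ell,\qquad \partial_a=\partial-\partial_b.$$
For $f\in\mathcal U$ put $f(a)=f$ and $f(b)=\sum f^{(k)}\varepsilon^k/k!$.

The derivation $\partial_b$ is surjective on $\mathcal R_{\mathcal U}$, and its constants in the fraction field are $\mathcal U(a)$. The same holds with $a,b$ interchanged, by the symmetry $f(a)\mapsto f(b)$, $\varepsilon\mapsto-\varepsilon$.

Call $(v_0,w_0)\in\mathcal U^2\times\mathcal U^2$ *admissible* if (7.1) and (7.2) have a solution $v,w\in\mathcal R_{\mathcal U}[[\gamma]]^2$ with constant terms $v_0(a),w_0(b)$. Taylor expansion shows that $(u,u)$ is admissible over the field $\mathcal M$ of meromorphic functions on $U$.

We use the Kolchin–Ostrowski theorem [Ko] in the following form. Let $y_k$ be primitives of elements $\eta_k$ of a differential field $\mathcal F$. If no nontrivial combination of the $\eta_k$ over the constants of $\mathcal F$ is a derivative in $\mathcal F$, then the $y_k$ are algebraically independent over $\mathcal F$.

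**Lemma 7.1 (Twisting).** *Let $i,j:\mathcal U\to\mathcal V$ be embeddings into a differentially closed field that agree on $x$ and on the constants of $\mathcal U$. If $(v_0,w_0)$ is admissible, so is $(iv_0,jw_0)$.*

*Proof.* By the Wronskian criterion, $\mathcal U(a)$ and $\mathcal U(b)$ are linearly disjoint over the constants, and so are their images under $i$ and $j$. Hence
$$\theta:f(a)g(b)\mapsto(if)(a)\,(jg)(b)$$
embeds their compositum in $\operatorname{Frac}\mathcal R_{\mathcal V}$. It commutes with $\partial_a,\partial_b$ and fixes $\varepsilon=x(b)-x(a)$.

We extend $\theta$ successively to the components of the coefficients of $\gamma,\gamma^2,\dots$ in $v,w$, with images in $\mathcal R_{\mathcal V}$. Suppose it is defined on a field $\mathcal F$ stable under both derivations. By (7.1) and symmetry, we may assume that the next component $y$ satisfies $\partial_by=\eta\in\mathcal F$ with $\theta\eta\in\mathcal R_{\mathcal V}$.

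Let $L\in\mathcal U(a)[\partial_a]$ be monic of least order $m$ with $Ly\in\mathcal F$. Put $m=\infty$ if there is no such operator. By minimality, no nontrivial $\mathcal U(a)$-combination of the $\partial_a^k\eta$, $k<m$, lies in $\partial_b\mathcal F$. So the $\partial_a^ky$, $k<m$, are algebraically independent over $\mathcal F$.

Choose $\tilde y\in\mathcal R_{\mathcal V}$ with $\partial_b\tilde y=\theta\eta$. If $m<\infty$, then $(\theta L)\tilde y-\theta(Ly)$ is killed by $\partial_b$, so it lies in $\mathcal V(a)$. As $\mathcal V$ is differentially closed, we can add an element of $\mathcal V(a)$ to $\tilde y$ to make this difference zero.

By Kolchin–Ostrowski, the $\partial_a^k\tilde y$, $k<m$, are algebraically independent over $\theta\mathcal F$. Thus $y\mapsto\tilde y$ extends $\theta$. Equations (7.1) and (7.2) are preserved coefficient by coefficient. ∎

**Lemma 7.2 (Rotation).** *Let $(v_0,w_0)$ be admissible over $\mathcal U$. Put $\Delta=\langle w_0,v_0\rangle$, $v^\pm=(v_0\pm w_0)/2$ and $E=e^{\kappa\Delta}$, where $\kappa$ is a new constant. Then*
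$$(Ev^++E^{-1}v^-,\ \ Ev^+-E^{-1}v^-)$$
*is admissible over $\mathcal U((\kappa))$.*

*Proof.* By induction from (7.1), the coefficients of $\gamma^n$ in $v,w$ lie in $\mathcal U[[\varepsilon]][\ell]$ and have degree at most $n$ in $\ell$. The coefficients of $\gamma^n\ell^n$ are killed by $\partial_b$ and $\partial_a$ respectively, so they have the form $V_n(a)$ and $W_n(b)$.

By the degree bound, the substitution $\ell\mapsto\ell+\kappa/\gamma$ is defined and produces power series in $\gamma$. It commutes with both derivations. So it gives a new solution of (7.1) and (7.2), whose constant terms correspond to $V=\sum\kappa^nV_n$ and $W=\sum\kappa^nW_n$.

The coefficients of $\gamma^n\ell^{n-1}\varepsilon^{-1}$ in (7.1) give
$$\partial_\kappa V=\langle W,V\rangle W,\qquad \partial_\kappa W=\langle W,V\rangle V.$$
Hence $\langle W,V\rangle=\Delta$, and solving the resulting linear system gives the formula. ∎

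**Lemma 7.3.** *For every admissible pair, $\Delta'=0$.*

*Proof.* Suppose $\Delta'\ne0$, and let $\mathcal C$ be the field of constants of $\mathcal U$. Then $\Delta$ is transcendental over $\mathcal C$. Put $\mathcal A=\mathcal U\otimes_{\mathcal C}\mathcal C((\kappa))$ and $\mathcal K=\operatorname{Frac}\mathcal A\subset\mathcal U((\kappa))$.

We claim that $E$ is transcendental over $\mathcal K$. Otherwise its norm $y\in\mathcal K$ satisfies $\partial_\kappa y=n\Delta y$ with $n\geq 1$, so $y=cE^n$ with $0\neq c\in\mathcal U$. The denominators of $y$ form a nonzero $\partial_\kappa$-stable ideal of $\mathcal A$. Such an ideal is generated by its intersection with $\mathcal U$, so $y\in\mathcal A$. The coefficients of a series in $\mathcal A$ span a finite-dimensional space over $\mathcal C$. Those of $y$ are $c(n\Delta)^k/k!$, a contradiction.

Thus $E\mapsto2E$ is a differential automorphism of $\mathcal K(E)$ over $\mathcal K$. By amalgamation of differential fields, $\mathcal U((\kappa))$ has embeddings $i,j$ into a differentially closed field that agree on $\mathcal K$ and satisfy $jE=2\,iE$. Regard $i$ as an inclusion. Lemmas 7.1 and 7.2 show that
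$$\big(Ev^++E^{-1}v^-,\ \ 2Ev^+-\tfrac12E^{-1}v^-\big)\tag{7.3}$$
is admissible. Its invariant is $\frac54\Delta$, which is again nonconstant.

Repeat this $m$ times. We obtain fields $\mathcal U=\mathcal U_0\subset\dots\subset\mathcal U_m$, exponentials $E_1,\dots,E_m$, and an admissible pair $(V,W)$. After each step, the coefficient of any monomial in the second vector is $2$ or $-\frac12$ times its coefficient in the first. So no monomial disappears on taking half-sums and half-differences. Therefore
$$V=\sum_{s\in\{\pm1\}^m}c_s\,E_1^{s_1}\cdots E_m^{s_m}\,v^{s_1},\qquad c_s\in\mathbb Q\setminus\{0\},$$
where $v^{\pm1}$ means the original $v^\pm$.

Let $\mathcal N=\mathcal U_0(a)\,\mathcal U_m(b)$. A differential field is linearly disjoint from new constants over its own constants, and $\mathcal U_m(b)$ is the field of $\partial_a$-constants. By the claim, the $E_k(a)$ are therefore algebraically independent over $\mathcal N$. Their logarithmic derivatives lie in $\mathcal N$.

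Now $h_0=\langle W(b),V(a)\rangle$ satisfies (7.2). The vectors $v^\pm$ are linearly independent and $W\neq 0$. So $h_0$ contains all the monomials with one of the two values of $s_1$. The nonzero terms of $h_0$ have nonzero Wronskian, so each is an $\mathcal N$-linear combination of derivatives of $h_0$.

Taking ratios, we find $E_2^2,\dots,E_m^2$ in the field generated over $\mathcal N$ by the $\partial_a^kh_0$. By (7.2), this field has transcendence degree at most $r$ over $\mathcal N$. For $m>r+1$ this is a contradiction. ∎

*Proof of Theorem 2.* In the differential ring $\mathcal M\otimes_{\mathbb C(x)}\mathcal M$ put $\Delta=\langle1\otimes u,u\otimes1\rangle$. The ring is reduced and its minimal primes are differential ideals. Each minimal prime gives two embeddings of $\mathcal M$ to which Lemma 7.1 applies. By Lemma 7.3, $\Delta'$ lies in every minimal prime. Hence
$$\langle1\otimes u',u\otimes1\rangle+\langle1\otimes u,u'\otimes1\rangle=0.$$
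Since $\varphi,\psi$ are independent, there are $\mathbb C(x)$-linear maps $\lambda_1,\lambda_2:\mathcal M\to\mathbb C(x)$ taking $u$ to the coordinate vectors $e_1,e_2$. Applying $1\otimes\lambda_k$ gives $\langle e_k,u'\rangle=-\langle\lambda_k(u'),u\rangle$. So $u'=Bu$ with $B$ rational. Then $0=\Delta'=(\operatorname{tr}B)\Delta$ and $\Delta\ne0$, so $\operatorname{tr}B=0$. ∎

## 8. Continuous kernels on two intervals

We prove Theorem 3. For a union $J$ of segments, put $F=(1-K)^{-1}f$ and
$$m(\zeta)=I+\int_J\frac{F(y)g(y)^t}{\zeta-y}\,dy.$$
By [IIKS], $\det m=1$, $F=mf$, the jump is $m_+=m_-(I-2\pi i\,n)$, and
$$R_J(x,x)=K(x,x)+\operatorname{tr}(m^{-1}m'n).\tag{8.1}$$
Near an endpoint $a_j$ we have $m=H_j(I\pm n\log(\zeta-a_j))$, with $H_j$ holomorphic and invertible.

**(iii) implies (i).** This is the argument of [Pal], [HI], [BD]. The condition $n'=[B,n]$ makes $B_J=(m'+mB)m^{-1}$ rational. It has simple poles at the endpoints, and its other poles are bounded by those of $B$. If $A_j$ is its residue at $a_j$, then $\partial_{a_j}m=-A_jm/(\zeta-a_j)$. Compatibility gives a closed rational system for the finitely many coefficients of $B_J$. Finally, $\partial_{a_j}\log\det(1-K)=\pm R_J(a_j,a_j)$ is the trace of $A_j$ times the constant term of $B_J$ at $a_j$. The resulting differential equations extend to special positions of the endpoints by analyticity.

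**(i) implies (ii).** Fix $a,b$ with $\det(1-K)|_{[a,b]}\ne0$, and call the two-interval determinant $\Phi(c,d)$. As in §7, $\Phi$ satisfies one equation over $\mathbb Q$ in $c$ and one in $d$. Choose them of minimal order and degree, and differentiate each once. This shows that finitely many partial derivatives of $\Phi$ generate a field stable under $\partial_c,\partial_d$.

So the ring generated by all partial derivatives has finite transcendence degree. So does its image under restriction to $c=d$. It remains to note that $R_{[a,b]}(c,c)=-\partial_d\log\Phi|_{d=c}$.

**(ii) implies (iii).** Let $J=[a,b]$, and write $m=m(x;b)$ and $\rho=R_J(x,x)$. By countability, $\rho$ satisfies a single equation in $x$, with coefficients in $\mathbb Q$, for all $b$. For any function $q$ of $x$, write $q_t=\sum_j t^j\partial_x^jq/j!$. Put $k=\mathbb C(x)$.

**Step 1. Derivations.** The Taylor coefficients of $m$ in $b-a$ are *rational* in $x$. So the $k$-algebra $\mathcal Y$ generated by the entries of all $\partial_x^jm$ lies in $k[[b-a]]$. In particular, $\mathcal M\otimes_k\mathcal Y$ embeds in $\mathcal M[[b-a]]$.

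Subtracting $F(x)g(x)^t$ under the integral gives
$$m=H(I+n\ell),\qquad \ell=\log\frac{x-a}{x-b},$$
with $H$ meromorphic on $U\times U$. The function $\ell$ is transcendental over such meromorphic functions. Thus $\partial/\partial\ell$ is a derivation that commutes with $\partial_x$, kills $\mathcal M$, and sends $m_t$ to $m_tn_t$.

Compose it with $\lambda\otimes1$, for any $k$-linear $\lambda:\mathcal M\to k$. We get a $k$-derivation of $\mathcal Y$ sending $m_t$ to $m_t\lambda(n_t)$.

Let $\mathfrak a\subset\mathfrak{sl}_N(k[[t]])$ be the Lie algebra over $k$ generated by all $\lambda(n_t)$. Taking commutators, we obtain for each $X\in\mathfrak a$ a derivation $\delta_X$ with $\delta_Xm_t=m_tX$. Extend it $\mathcal M$-linearly.

The algebra $\mathfrak a$ is stable under $\nabla=\partial_x-\partial_t$. Indeed, $\nabla\lambda(n_t)=\lambda'(n_t)$, where $\lambda'=\partial_x\lambda-\lambda\partial_x$ is again $k$-linear.

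**Step 2. The image $\mathfrak a_0$ of $\mathfrak a$ at $t=0$ is semisimple.** If $0\neq W\subset k^N$ is invariant, then $nW\subset\mathcal M\otimes W$. Independence of the components of $g$ gives $f\in\mathcal M\otimes W$. Independence of those of $f$ then gives $W=k^N$. So $\mathfrak a_0$ acts irreducibly and is reductive.

Let $Z$ be central. It commutes with the nilpotent matrix $n$, so $\operatorname{tr}(Z^jn)=0$ for all $j\ge0$. The functional $\operatorname{tr}(Z^j\,\cdot)$ thus vanishes on the generators $\lambda(n)$ and on commutators, hence on $Z$. So $Z$ is nilpotent, and $Z=0$ by irreducibility.

**Step 3. The map $\mathfrak a\to\mathfrak a_0$ is injective.** This is an infinitesimal form of Cassidy's dichotomy [C]. Suppose the kernel is nonzero. Since $\nabla$ lowers a positive order in $t$ by one, the space
$$\mathfrak i=\{Z:\ \mathfrak a\text{ contains an element }tZ+O(t^2)\}$$
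is a nonzero ideal of $\mathfrak a_0$. As $[\mathfrak i,\mathfrak i]=\mathfrak i$, for each $Z\in\mathfrak i$ and $j\ge1$ there is $X=t^jZ+O(t^{j+1})$ in $\mathfrak a$.

Some $Z\in\mathfrak i$ has $\operatorname{tr}(Zn)\ne0$. Otherwise all generators of $\mathfrak a_0$ would lie in the ideal orthogonal to $\mathfrak i$, contrary to nondegeneracy of the trace form. For this $Z$, (8.1) gives
$$\delta_X\rho_t=\operatorname{tr}\big((\partial_tX+[m_t^{-1}\partial_tm_t,X])\,n_t\big)=j\,t^{j-1}\operatorname{tr}(Zn)+O(t^j).$$
So $\delta_X$ kills $\rho,\dots,\partial_x^{j-2}\rho$ but not $\partial_x^{j-1}\rho$. As $j$ is arbitrary, all derivatives of $\rho$ are algebraically independent. This contradicts (ii).

**Step 4. The matrix $B$.** Each $Z\in\mathfrak a_0$ now has a unique lift $Z+t\,\vartheta(Z)+O(t^2)$ in $\mathfrak a$. The map $\vartheta:\mathfrak a_0\to\mathfrak{sl}_N(k)$ is a $k$-linear 1-cocycle. By Whitehead's lemma, $\vartheta(Z)=[B,Z]$ for some $B\in\mathfrak{sl}_N(k)$. Applied to $\lambda(n_t)$, this gives $\lambda(n')=[B,\lambda(n)]$ for every $\lambda$. Hence $n'=[B,n]$. ∎
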